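\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rank}{rank}
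\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\bw}{bw}
\newcommand{\intdim}{\operatorname{int-res-dim}}
\newcommand{\intgldim}{\operatorname{int-res-gldim}}

\title{Interval resolutions of persistence modules over arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every pointwise finite-dimensional persistence module over the real line is a direct sum of interval modules. Over a finite poset, every module has a finite resolution by such sums. In this work, we prove a common generalization of these two theorems. We show that an arbitrary poset has finite interval resolution global dimension if and only if its boundary width $b$ is finite. In that case every strongly pointwise finite-dimensional module has a unique minimal interval resolution, with pointwise finite-dimensional terms and of length at most $\max\{0,2b-2\}$. Over locally finite posets, and over products of the real line with a finite poset, the hypothesis on the module is just pointwise finite-dimensionality. For several real parameters, we show that finite interval resolutions exist for rectilinear modules but not for tame modules in general. They fail to exist for the persistent homology of a piecewise linear map from two triangles to the plane.
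\end{abstract}

\section{Introduction}

Persistent homology describes how the topology of a data set changes with a real parameter, and records the answer as a collection of intervals. The algebraic fact behind this description is the theorem of Crawley-Boevey \cite{CB}: every pointwise finite-dimensional (pfd) persistence module over $\bbR$ is a direct sum of interval modules. The module need not be finitely presented, nor determined by a discrete set of parameter values. The same conclusion holds over all totally ordered sets and over infinite zigzags \cite{Bot,BCB}.

With more than one parameter, there is no such decomposition \cite{CZ}. One substitute, developed in \cite{BOO,BBH,AENY}, is to resolve a module by interval-decomposable modules in the sense of relative homological algebra. Asashiba, Escolar, Nakashima and Yoshiwaki \cite{AENY} proved that over a finite poset these interval resolutions have bounded length. Their argument needs the number of intervals to be finite, and they asked what happens for locally finite posets and for posets in general \cite[Section~6]{AENY}.

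The finite case is now well understood. The interval resolution global dimension is monotone in the poset \cite{AET} and stabilizes on grids of fixed height \cite{BDHS}, and Aoki \cite{Aoki} has found a combinatorial formula for it. Over infinite posets, the existence results known to us transport a resolution from a smaller poset \cite{BBH2,BDHS,AT}. In this way, Blanchette, Desrochers, Hanson and Scoccola \cite{BDHS} showed that finitely presented modules over products of totally ordered sets have finite interval resolutions. They asked whether this extends to a category of tame modules over $\bbR^n$, in the sense of Miller \cite{Mil}. A general pfd module does not come from a finite poset. Thus these results do not cover even the continuous ladder $\bbR\times\{1,2\}$, whose modules are the morphisms between one-parameter modules.

In this work, we treat arbitrary posets. We define the \emph{boundary width} $\bw(\calP)$ to be the supremum of the sizes of the antichains that lie outside an interval, and either all above it or all below it (Definition~\ref{dfn:bw}). For a lattice with more than one element, this is the usual width. For every poset that is not an antichain, we prove
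\[
 \bw(\calP)-2\ \le\ \intgldim\calP\ \le\ 2\bw(\calP)-2
\]
(Theorem~\ref{thm:dim}). This determines exactly the posets to which the finiteness theorem of \cite{AENY} extends. Moreover, when $\bw(\calP)$ is finite, minimal interval resolutions exist and their terms are pfd (Theorem~\ref{thm:exist}). Hence a module has a well-defined barcode in each homological degree, and only finitely many bars pass through each point.

These results hold for the modules that we call strongly pfd. They include the modules of bounded pointwise dimension over any poset, and all pfd modules over a locally finite poset or over $\bbR\times\calQ$ with $\calQ$ finite. The hypothesis cannot be weakened to pfd in general (Example~\ref{exm:gap}). As an application, every pfd module over $\bbR\times\{1,\dots,m\}$ has a minimal interval resolution of length at most $2m-2$, and this bound is attained (Corollary~\ref{cor:strip}). The case $m=1$ is Crawley-Boevey's theorem, which our proof does not use.

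We then answer the question of \cite{BDHS} on tame modules. Rectilinear modules over $\bbR^n$ have finite interval resolutions (Proposition~\ref{prp:rect}). However, every upset that is bounded below and not rectilinear gives a tame module, of pointwise dimension at most two, with no interval resolution of finite length (Theorem~\ref{thm:curved}). This rules out the categories of piecewise linear, semialgebraic and subanalytic modules.

The main step is Proposition~\ref{prp:local}, which says that finitely many intervals account for everything that happens at a given point. As in \cite{CB}, we study subspaces of a single vector space of the module, but here they do not form a chain. To control them, we let the boundary of an interval move, and show that its rising part and its falling part interact only through a finite-dimensional space. The bound on the length then follows from a flatness argument and Aoki's formula for finite posets. We assume familiarity with modules over additive categories, for which we refer to \cite{Mit,OR}.

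\section{Background}

Throughout, $\kk$ is a field and $\calP$ is a poset, not necessarily finite. We write $[m]=\{1<\dots<m\}$. For $S\subseteq\calP$, we denote by $\up S$ and $\dn S$ the upset and the downset generated by $S$. The \emph{convex hull} of $S$ is $\up S\cap\dn S$.

\begin{dfn}\label{dfn:bw}
Let $S\subseteq\calP$.
\begin{enumerate}
\item $S$ is \emph{convex} if it equals its convex hull. It is \emph{connected} if it is nonempty and any two of its elements are joined by a finite sequence in $S$ whose consecutive terms are comparable. An \emph{interval} is a connected convex subset.
\item The \emph{width} of $S$ is the supremum of the sizes of its finite antichains.
\item The \emph{boundary width} $\bw(\calP)$ is the supremum of the widths of $\up I\setminus I$ and $\dn I\setminus I$, where $I$ runs over the intervals of $\calP$.
\end{enumerate}
\end{dfn}

The boundary width is at most the width. Equality holds if $|\calP|\ge2$ and every finite subset has an upper bound, as one sees by taking $I$ to be a point. An infinite zigzag has infinite width and boundary width $2$. We will use Dilworth's theorem \cite{Dil}, by which any poset of finite width $w$ is a disjoint union of $w$ chains.

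A \emph{module} is a functor $M$ from $\calP$ to $\kk$-vector spaces. It is \emph{pfd} if every $M(p)$ is finite-dimensional. For $S$ convex, $V_S$ is the module equal to $\kk$ on $S$ and to $0$ elsewhere, with identity maps inside $S$. It is the direct sum of the \emph{interval modules} $V_I$, where $I$ runs over the components of $S$. A module is \emph{interval-decomposable} if it is a direct sum, possibly infinite, of interval modules.

The following facts are immediate from naturality (cf.\ \cite[Proposition~5.5]{BBH}).

\begin{lem}\label{lem:hom}
Let $S$ and $S'$ be convex.
\begin{enumerate}
\item A morphism $s\colon V_S\to M$ is a family of vectors $s(p)\in M(p)$, $p\in S$, such that $M(p\le q)s(p)$ equals $s(q)$ if $q\in S$ and $0$ otherwise. Its zero set $K$ is an upset of $S$, and its image is isomorphic to $V_{S\setminus K}$.
\item Call a component of $S\cap S'$ admissible if it is a downset of $S$ and an upset of $S'$. The morphisms $V_S\to V_{S'}$ are given by an arbitrary scalar on each admissible component, and zero elsewhere.
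\item $\End(V_I)=\kk$ for every interval $I$. Hence every composite $V_I\to V_J\to V_I$, with $J\ne I$ an interval, is zero.
\end{enumerate}
\end{lem}

\begin{dfn}
A \emph{right interval-approximation} of $M$ is a morphism $f\colon X\to M$, with $X$ interval-decomposable, such that $\Hom(V_I,f)$ is surjective for every interval $I$. It is \emph{minimal} if every $g\in\End(X)$ with $fg=f$ is invertible. A \emph{(minimal) interval resolution}
\[
 \cdots\to X_2\to X_1\to X_0\to M\to0
\]
is obtained by taking (minimal) right interval-approximations of $M$ and of the successive kernels. The least length of an interval resolution, possibly $\infty$, is denoted by $\intdim M$.
\end{dfn}

Since $\Hom(V_{\up p},M)=M(p)$, interval resolutions are exact. By the usual comparison argument, any two interval resolutions of $M$ are homotopy equivalent, and any two minimal ones are isomorphic. The definition imposes no finiteness on the terms, so our lower bounds also apply to resolutions by infinite direct sums.

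\begin{dfn}
A \emph{cut} of $\calP$ is a pair $\sigma=(D,F)$ of nonempty chains such that $d\le f$ for all $d\in D$ and $f\in F$. We identify a point $x$ with the cut $(\{x\},\{x\})$. For a module $M$, set
\[
 M(\sigma):=\operatorname{Im}\Bigl(\varinjlim_{D}M\to\varprojlim_{F}M\Bigr).
\]
We say that $M$ is \emph{strongly pfd} (\emph{spfd}) if $M(\sigma)$ is finite-dimensional for every cut $\sigma$. The \emph{interval resolution global dimension} $\intgldim\calP$ is the supremum of $\intdim M$ over all spfd modules $M$.
\end{dfn}

Finitely many independent vectors of $M(\sigma)$ come from a single $M(d)$ and remain independent in a single $M(f)$. Therefore
\[
 \dim M(\sigma)=\sup\{\rank M(d\le f)\mid d\in D,\ f\in F\}\in\{0,1,\dots,\infty\}.
\]
It follows that submodules of spfd modules are spfd, and that modules of bounded pointwise dimension are spfd. If for every cut $(D,F)$ some point lies weakly between $D$ and $F$, then \emph{every pfd module is spfd}. This is the case for locally finite posets, for $\bbR^n$, and for $\bbR\times\calQ$ with $\calQ$ finite. For finite posets, $\intgldim$ is the dimension studied in \cite{AENY}.

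A convex set \emph{crosses} $\sigma=(D,F)$ if it meets both $D$ and $F$. An interval-decomposable module is spfd exactly when each cut is crossed by only finitely many of its summands. If $S$ crosses $\sigma$, the \emph{value} $s(\sigma)\in M(\sigma)$ of a morphism $s\colon V_S\to M$ is the image of $s(d)$ for any $d\in D\cap S$.

We refer to the following standard fact as \emph{compactness}.

\begin{lem}
A system of linear equations over $\kk$, each involving finitely many unknowns, is solvable if every finite subsystem is solvable.
\end{lem}

\begin{proof}
By the hypothesis, sending each left-hand side to its right-hand side defines a linear form on the span of the left-hand sides. Extend it to the vector space whose basis is the set of unknowns.
\end{proof}

Finally, we state the results on finite posets that we use. For a finite poset $\calQ$, let $\Lambda_\calQ$ be the endomorphism algebra of the direct sum of all its interval modules.

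\begin{thm}\label{thm:finite}
Let $\calQ$ be a finite connected poset with at least two elements.
\begin{enumerate}
\item \textup{\cite{AENY}} $\intgldim\calQ=\gldim\Lambda_\calQ-2<\infty$.
\item \textup{\cite{Aoki}} There are intervals $S$ and $C$ of $\calQ$ such that
\[
 \gldim\Lambda_\calQ=|\operatorname{Max}(C\setminus S)|+|\operatorname{Min}(S\setminus C)|,
\]
every maximal element of $C\setminus S$ covers an element of $S$, and every minimal element of $S\setminus C$ is covered by an element of $C$.
\item \textup{\cite{Aoki}} $\intgldim([\ell]\times[m])=\min\{2m,\ell+m-2\}-2$ for $\ell\ge m\ge2$.
\end{enumerate}
\end{thm}

In Aoki's formula, $\gldim\Lambda_\calQ$ is the maximum of the sum in (2) over the so-called saturated pairs $(S,C)$. We only need the covering properties of such pairs recorded above.

\section{Posets of finite boundary width}

Throughout this section, $\calP$ is connected and $b:=\bw(\calP)$ is finite. We show that $\calP$ consists of a part of finite width and finitely many generalized zigzags.

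\begin{dfn}
Let $p_0>p_1<p_2>p_3<\cdots$ be a sequence in $\calP$, and let the \emph{block} $B_i$ be the convex hull of $\{p_i,p_{i+1}\}$. The set $R=\bigcup_{i\ge0}B_i$ is a \emph{tail} with \emph{base} $p_0$ if the following hold.
\begin{enumerate}
\item The element $p_0$ is maximal in $\calP$, and every block has finite width.
\item $B_{i-1}\cap B_i=\{p_i\}$, and nonconsecutive blocks are disjoint.
\item Two comparable elements of $\calP$, one of which is in $R\setminus\{p_0\}$, lie in a common block.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:structure}
There are finitely many disjoint tails such that removing all their elements except their bases leaves a subposet $\calP_0$ of finite width.
\end{lem}

\begin{proof}
Fix $x\in\calP$ and set $\calN_0=\up x$, $\calN_1=\dn\calN_0$, $\calN_2=\up\calN_1$, and so on. These intervals exhaust $\calP$. The \emph{layers} $\calL_0=\calN_0$ and $\calL_i=\calN_i\setminus\calN_{i-1}$ have width at most $\max\{b,1\}$. Comparable elements lie in equal or consecutive layers, and in the latter case the larger element lies in the even layer. Hence a subset has finite width if and only if it meets finitely many layers. Moreover, every element of $\calL_{i+1}$ is comparable to an element of $\calL_i$.

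A \emph{ray} is a sequence $p_i\in\calL_i$, $i\ge i_0$, whose consecutive terms are comparable. We claim that every ray, from a large even index on, defines a tail. Its convex hull $R$ is an interval, and is the union of the blocks $B_i\subseteq\calL_i\cup\calL_{i+1}$. If $y\le z$ in $R$, then $p_j\le y\le z\le p_i$ for some odd $j$ and even $i$, so $y$ and $z$ lie in a common block. The sets $\up R\setminus R$ and $\dn R\setminus R$ meet finitely many layers. Thus for large $i$, every element comparable to an element of $B_i$ lies in $R$.

Suppose that $B_{i-1}\cap B_i$ contains some $q_i\ne p_i$ for infinitely many even $i$. Replacing these $p_i$ by $q_i$ gives another ray, with convex hull $R'$. All the replaced $p_i$ lie in $\up R'\setminus R'$, which therefore has infinite width. This is a contradiction. Odd indices are treated dually, and the claim follows.

Disjoint tails obtained in this way contain pairwise incomparable elements of every sufficiently late layer, so their number is bounded. Choose a largest family of them, and suppose that the resulting $\calP_0$ meets infinitely many layers. Fix $i_0$ such that the layers $\calL_i$ with $i\ge i_0-1$ contain no base. For $i\ge i_0$, every element comparable to an element of $\calP_0\cap\calL_i$ is in $\calP_0$. So $\calP_0$ contains arbitrarily long finite sequences $p_i\in\calL_i$, starting at $i_0$, whose consecutive terms are comparable.

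Partition each $\calP_0\cap\calL_i$ into finitely many chains. By K\H{o}nig's lemma, we can choose one of these chains for each $i\ge i_0$ so that consecutive chains contain a comparable pair. Each chosen chain after the first contains one element of each of two such pairs. Keep the larger element if $i$ is even and the smaller if $i$ is odd. This gives a ray whose convex hull lies in $\calP_0$ and avoids the bases, and hence one more disjoint tail. This is a contradiction.
\end{proof}

We call $\calP_0$ the \emph{core}. We may always \emph{shorten} a tail by moving an even number of its first blocks into the core. The core and the tails are upsets that cover $\calP$, so morphisms defined on them glue whenever they agree at the bases. An interval meeting $\calP_0$ consists of an interval $I_0$ of $\calP_0$ and, for each base in $I_0$, an interval of the corresponding tail containing that base. Every interval either contains or misses all but finitely many blocks of a given tail.

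Next, we approximate $\calP$ by finite posets. Encodings with connected fibers, as in the following definition, were studied by Waas \cite{Waas}.

\begin{dfn}
A \emph{finite contraction} is a monotone surjection $\pi\colon\calP\to\calQ$ onto a finite poset such that the fibers are connected and the order of $\calQ$ is generated by the relations $\pi(p)\le\pi(p')$ with $p\le p'$. We write $\pi^*N=N\circ\pi$.
\end{dfn}

\begin{lem}\label{lem:contraction}
\leavevmode
\begin{enumerate}
\item For a finite contraction $\pi$, the functor $\pi^*$ is exact and fully faithful, and sends interval modules to interval modules.
\item Any finitely many intervals of $\calP$ are preimages of intervals under a single finite contraction.
\item If $I$ is an interval and $x\in\calP$, then $I\setminus\up x$ has finitely many components.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A morphism $\pi^*N\to\pi^*N'$ is constant on each fiber and commutes with the generating relations. The preimage of an interval is convex. It is connected because the fibers are connected and every cover relation of $\calQ$ lifts to $\calP$.

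(2) For the given intervals $I$, consider the upsets $\up I$ and $\up I\setminus I$. Shorten the tails so that each of these upsets contains or misses each tail. The same then holds for the atoms of the Boolean algebra that they generate. Every component of an atom meets the core, which has finite width, so there are finitely many components.

Let $\calQ$ be the set of these components, with the preorder generated by the order of $\calP$. Membership in the chosen upsets can only increase along this preorder, and comparable points of one atom lie in one component. Hence $\calQ$ is a poset, and $\calP\to\calQ$ is a finite contraction. The chosen upsets are preimages of upsets, so each given interval is the preimage of an interval.

(3) Apply (2) to $I$ and $\up x$. Then $I\setminus\up x$ is the preimage of a convex subset of $\calQ$, and (1) applies to the components of that subset.
\end{proof}

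Let $\calI$ be the category of \emph{finite} direct sums of interval modules. A module is \emph{finitely interval-presented} if it is the cokernel of a morphism in $\calI$. Every finitely presented module has this property. By Lemma~\ref{lem:contraction}, these modules are exactly the pullbacks of finite-dimensional modules along finite contractions, and they are closed under kernels.

\section{Existence of minimal interval resolutions}

The aim of this section is the following theorem.

\begin{thm}\label{thm:exist}
Let $\bw(\calP)<\infty$. Then every spfd module $M$ has a minimal interval resolution, unique up to isomorphism, and all of its terms are spfd. If $M$ is finitely interval-presented, then every term is a finite direct sum of interval modules.
\end{thm}

The components of $\calP$ can be treated separately. So we assume that $\calP$ is connected and of finite boundary width, and we fix an spfd module $M$.

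\subsection{Finiteness at a cut}

For an interval $I$ crossing a cut $\sigma$, set
\[
 W(\sigma,I):=\{s(\sigma)\mid s\in\Hom(V_I,M)\}\subseteq M(\sigma).
\]
For two such intervals, write $I\preceq_\sigma J$ if some morphism $V_I\to V_J$ has nonzero value at $\sigma$. This is a partial order by Lemma~\ref{lem:hom}(3), and $I\preceq_\sigma J$ implies $W(\sigma,J)\subseteq W(\sigma,I)$.

\begin{prp}\label{prp:local}
For every cut $\sigma$, there is a finite set $\calJ(\sigma)$ of intervals crossing $\sigma$ with the following property. If $I$ crosses $\sigma$ and $W(\sigma,I)\ne0$, then some $J\in\calJ(\sigma)$ satisfies $I\preceq_\sigma J$ and $W(\sigma,J)=W(\sigma,I)$.
\end{prp}

We first work on the core. Partition $\calP_0$ into chains $C_1,\dots,C_w$, and fix a finite set $Z$ of cuts of $\calP_0$. A \emph{pair} $(U,K)$ consists of upsets $K\subseteq U$ of $\calP_0$ such that $U$ crosses every cut in $Z$. Pairs are ordered by inclusion, and are closed under nonempty unions. Set
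\begin{align*}
 \Gamma(U,K)&:=\{s\in\Hom(V_U,M)\mid s\text{ vanishes on }K\}=\Hom(V_{U\setminus K},M),\\
 W_Z(U,K)&:=\{(s(\sigma))_{\sigma\in Z}\mid s\in\Gamma(U,K)\}.
\end{align*}
The space $W_Z$ decreases as the pair increases.

We describe $\Gamma(U,K)$ by a finite diagram. For a chain $E$, put $M[E]:=\varprojlim_EM=\Hom(V_{\up E},M)$. This space is zero if $E$ is empty, and it may be infinite-dimensional. For chains $E,E'$ and a cut $\sigma=(D,F)$, write
\[
 E\tle E'\ \text{ if }E'\subseteq\up E,\qquad
 E\tle\sigma\ \text{ if }\up E\text{ meets }D,\qquad
 \sigma\tle E\ \text{ if }E\subseteq\up F.
\]
These relations induce restriction maps $M[E]\to M[E']$, $M[E]\to M(\sigma)$ and $M(\sigma)\to M[E]$, which are compatible with composition.

For a pair $(U,K)$ and $i,l\in[w]$, consider the following upsets of $C_l$:
\[
 U_l=U\cap C_l,\qquad S_{il}=\up U_i\cap C_l,\qquad K_l=K\cap C_l.
\]
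For each $\sigma=(D,F)\in Z$, fix $l(\sigma)$ such that $D\cap C_{l(\sigma)}$ is cofinal in $D$. Form the quiver with arrows
\begin{equation}\label{eq:diagram}
 U_i\to S_{il}\leftarrow U_l,\qquad U_l\to K_l,\qquad U_{l(\sigma)}\to\sigma .
\end{equation}
Its shape does not depend on the pair, and each arrow is an instance of $\tle$. The elements of $\Gamma(U,K)$ are exactly the families of vectors, one at each vertex, that are compatible with the arrows and vanish at the vertices $K_l$. Indeed, compatibility at $S_{il}$ says that $M(p\le q)s(p)=s(q)$ whenever $p\in U_i$, $q\in C_l$ and $p\le q$.

Call a sequence of pairs $(U^n,K^n)$ \emph{monotone} if each of the $2w$ sequences $(U^n_l)_n$ and $(K^n_l)_n$ is weakly increasing or weakly decreasing. The directions may differ.

\begin{lem}\label{lem:key}
Along a monotone sequence of pairs, $W_Z(U^n,K^n)$ is eventually constant.
\end{lem}

\begin{proof}
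Each vertex $v$ of \eqref{eq:diagram}, other than a cut, gives a monotone sequence $v^n$ of upsets of one chain. Call $v$ \emph{rising} if $v^n$ decreases under inclusion and is not eventually constant. Then $v^n\tle v^{n+1}$. Call $v$ \emph{falling} otherwise. After discarding finitely many terms, every falling vertex satisfies $v^n\subseteq v^{n+1}$, and so $v^{n+1}\tle v^n$.

We claim that an arrow $u\to v$ between vertices of different kinds either imposes no condition or, for large $n$, factors through a cut independent of $n$.

Suppose that $u$ is falling and $v$ is rising. Choose $m$ and $p\in v^1\setminus v^m$. Then $p\in\up u^1\subseteq\up u^n$, and $p$ lies below every element of $v^n$ for $n\ge m$. Hence $u^n\tle p\tle v^n$ for $n\ge m$.

Suppose that $u$ is rising and $v$ is falling. If all $v^n$ are empty, the arrow imposes no condition. Otherwise put
\[
 D=u^1\setminus\bigcap_nu^n,\qquad F=\bigcup_nv^n.
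\]
These are nonempty chains, and $D$ meets every $u^n$. Let $d\in D$ and $f\in F$. For large $n$, the point $d$ lies below all of $u^n$, while $f\in v^n\subseteq\up u^n$. Thus $d\le f$. So $\tau=(D,F)$ is a cut, and $u^n\tle\tau\tle v^n$ for all $n$. This proves the claim.

Delete the arrows that impose no condition, and subdivide the other arrows in the claim by these cuts. For large $n$, this does not change the compatible families. Now no arrow joins a rising vertex and a falling vertex. Let $E$ be the direct sum of the spaces $M(\tau)$ over all vertices $\tau$ that are cuts, old and new. It is finite-dimensional because $M$ is spfd.

Let $E^+_n\subseteq E$ consist of the tuples that extend to the rising vertices so as to satisfy all equations involving those vertices at stage $n$. Define $E_n^-$ in the same way with the falling vertices. Then $W_Z(U^n,K^n)$ is the projection of $E_n^+\cap E_n^-$ to the coordinates in $Z$.

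Applying the maps $M[v^n]\to M[v^{n+1}]$ at all rising vertices takes solutions to solutions, so $E_n^+\subseteq E_{n+1}^+$. Applying the maps $M[v^{n+1}]\to M[v^n]$ at all falling vertices shows that $E_{n+1}^-\subseteq E_n^-$. Both sequences of subspaces stabilize, and the assertion follows.
\end{proof}

Call a pair \emph{maximal} if every strictly larger pair has strictly smaller $W_Z$.

\begin{lem}\label{lem:maximal}
Every pair is contained in a maximal pair with the same $W_Z$. There are only finitely many maximal pairs.
\end{lem}

\begin{proof}
Belonging to $\Gamma(U,K)$ and having prescribed values on $Z$ is a system of linear equations in the vectors $s(p)$. By compactness, the union of a chain of pairs with the same $W_Z$ again has that $W_Z$. Zorn's lemma gives the first assertion.

Suppose that there is an infinite sequence $\alpha_1,\alpha_2,\dots$ of distinct maximal pairs. The upsets of each $C_l$ are totally ordered by inclusion, so we may pass to a monotone subsequence. The sequence
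\[
 \alpha_1,\quad\alpha_1\cup\alpha_2,\quad\alpha_2,\quad\alpha_2\cup\alpha_3,\quad\alpha_3,\quad\dots
\]
is also monotone, because each of the $2w$ coordinates of a union agrees with that of one of its two neighbors. By Lemma~\ref{lem:key}, the pairs $\alpha_n$, $\alpha_n\cup\alpha_{n+1}$ and $\alpha_{n+1}$ have the same $W_Z$ for large $n$. Maximality gives $\alpha_n=\alpha_n\cup\alpha_{n+1}=\alpha_{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:local}]
Shorten the tails so that $\sigma$ is a cut of $\calP_0$. Let $I$ cross $\sigma$, with $W(\sigma,I)\ne0$.

We first modify $I$ along the tails. Let $R$ be a tail with vertices $p_0,p_1,\dots$. Put $R_n=\{p_0\}\cup B_0\cup\dots\cup B_{n-1}$, and abbreviate $W(p_0,-)$ to $W$. For even $n$, the $R_n$ are upsets that exhaust $R$. The spaces $W(R_n)$ decrease, and their intersection is $W(R)$ by compactness. For odd $n$, the $R_n$ are downsets of $R$, and the spaces $W(R_n)$ increase. Choose an odd $m$ from which on both sequences are constant. It does not depend on $I$.

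Suppose that $I\cap R$ is neither empty nor $R$. Let $n$ be the largest index with $p_n\in I$, and assume $n\ge m$.
\begin{itemize}
\item If $n$ is even, there are monomorphisms $V_{R_n}\to V_{I\cap R}\to V_R$. Hence $W(I\cap R)=W(R)$, and we replace $I\cap R$ by $R$.
\item If $n$ is odd, there are epimorphisms $V_{R_{n+2}}\to V_{I\cap R}\to V_{R_m}$. Hence $W(I\cap R)=W(R_m)$, and we replace $I\cap R$ by $R_m$.
\end{itemize}
By gluing at $p_0$, the replacement moves $I$ upward in $\preceq_\sigma$ and preserves $W(\sigma,I)$. Do this for every tail, and then shorten each tail so that its base is $p_{m+1}$. We may now assume that $I$ contains or misses each tail.

Let $Z$ consist of $\sigma$ and the bases of the tails contained in $I$. There are finitely many possibilities for $Z$. Put $I_0=I\cap\calP_0$. By Lemma~\ref{lem:maximal}, the pair $(\up I_0,\up I_0\setminus I_0)$ is contained in one of finitely many pairs $(U,K)$ with the same $W_Z$. Since $W(\sigma,I)\ne0$, the set $U\setminus K$ has a component $J_0$ crossing $\sigma$. Let $J$ be the union of $J_0$ and those tails contained in $I$ whose bases lie in $J_0$. Only finitely many intervals $J$ arise, and we take them as $\calJ(\sigma)$.

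The canonical composite $V_{I_0}\to V_U/V_K\to V_{J_0}$ is nonzero at $\sigma$. It extends to a morphism $V_I\to V_J$, by the identity or by zero on each tail. Thus $I\preceq_\sigma J$. Given $s\colon V_I\to M$, some $s'\in\Gamma(U,K)$ has the same values on $Z$. Gluing $s'$ on $J_0$ with $s$ on the tails contained in $J$ gives a morphism $V_J\to M$ with value $s(\sigma)$. Hence $W(\sigma,J)=W(\sigma,I)$.
\end{proof}

\subsection{Minimal approximations}

For a module $N$ and an interval $I$, let $\rad(V_I,N)$ be the span of the composites $V_I\to V_J\to N$ with $J\ne I$ an interval, and set
\[
 \tp_IN:=\Hom(V_I,N)/\rad(V_I,N).
\]
A morphism vanishing at some $x\in I$ factors through $V_{I\setminus\up x}$. It therefore lies in $\rad(V_I,N)$, by Lemma~\ref{lem:contraction}(3). Together with Lemma~\ref{lem:hom}(3), this shows that if $X$ is pfd and interval-decomposable, then $\dim\tp_IX$ is the multiplicity of $V_I$ in $X$. Indeed, all but finitely many summands of $X$ vanish at $x$.

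\begin{lem}\label{lem:top}
For every cut $\sigma$, the sum of $\dim\tp_IM$ over the intervals $I$ crossing $\sigma$ is finite.
\end{lem}

\begin{proof}
A morphism $s\colon V_I\to M$ with $s(\sigma)=0$ vanishes at a point of $I$. Hence $\tp_IM$ is a quotient of $W(\sigma,I)$. Suppose that $W(\sigma,I)\ne0$ and $I\notin\calJ(\sigma)$. By Proposition~\ref{prp:local}, every $s$ has the same value at $\sigma$ as a morphism that factors through some $V_J$ with $J\ne I$. Thus $\tp_IM=0$.
\end{proof}

The next lemma plays the role of Nakayama's lemma.

\begin{lem}\label{lem:nakayama}
Let $f\colon N\to M$ be a morphism of spfd modules. If $\tp_If$ is surjective for all intervals $I$, then $\Hom(V_I,f)$ is surjective for all intervals $I$.
\end{lem}

\begin{proof}
Suppose that $s\colon V_I\to M$ does not factor through $f$. By compactness, there is a finite set $Y\subseteq I$ such that no $t\colon V_I\to N$ satisfies $ft=s$ on $Y$. So there is a nonzero linear form $\lambda$ on $\Hom(V_I,M)$ that depends only on the values on $Y$ and kills the morphisms factoring through $f$.

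By compactness and Zorn's lemma, there is an upset $K$ of $I$ that is maximal subject to the existence of a morphism $s'$ vanishing on $K$ with $\lambda(s')=1$. Since $Y$ is finite, $\lambda$ is nonzero on the restriction of $s'$ to some component of $S:=I\setminus K$. By maximality, $S$ is an interval, and $\lambda$ kills each morphism $V_S\to M$ that vanishes at a point of $S$. Fix $x\in S$. Then on $\Hom(V_S,M)$ we have $\lambda(t)=\mu(t(x))$ for a nonzero linear form $\mu$ on $W(x,S)$.

By Proposition~\ref{prp:local}, the finite set
\[
 \{J\in\calJ(x)\mid S\preceq_xJ,\ \mu(W(x,J))\ne0\}
\]
is nonempty. Let $J$ be a maximal element for $\preceq_x$, and let $t\colon V_J\to M$. If $t$ factors through $f$, then $\mu(t(x))=0$, as one sees by composing $t$ with $V_S\to V_J$. Suppose that $t$ factors through $V_{J'}$, with $J'\ne J$, and that $\mu(t(x))\ne0$. Then $J\prec_xJ'$ and $t(x)\in W(x,J')$. Applying Proposition~\ref{prp:local} to $J'$ contradicts the maximality of $J$.

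Since $\tp_Jf$ is surjective, morphisms of these two kinds span $\Hom(V_J,M)$. Hence $\mu(W(x,J))=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:finitetop}
If $M$ is finitely interval-presented, then $\tp_IM=0$ for all but finitely many $I$.
\end{lem}

\begin{proof}
Write $M=\pi^*N$ for a finite contraction $\pi$. Its fibers are intervals, so we can shorten the tails until each lies in a fiber. Then $M=\rho^*(M|_{\calP_0})$, where $\rho\colon\calP\to\calP_0$ collapses each tail to its base.

Take $Z=\emptyset$. Define the \emph{type} of a pair by recording, for each vertex $v$ of \eqref{eq:diagram}, either that the chain $v$ is empty or the element $\min\pi(v)$. There are finitely many types. Since $M[v]=N(\min\pi(v))$, restriction between nested pairs of the same type is bijective on $\Gamma$. The sets $U_l$, $S_{il}$ and $K_l$ commute with unions, so the union of all pairs of one type again has that type. Consequently, every morphism from an interval module on $\calP_0$ to $M|_{\calP_0}$ factors through one of finitely many modules $V_{U\setminus K}$. Each of these has finitely many summands $V_{J_0}$, since $\calP_0$ has finite width.

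Now let $s\in\Hom(V_I,M)\setminus\rad(V_I,M)$. Then $s$ vanishes nowhere on $I$. If $I$ meets a tail $R$, then $I\cap R$ is an upset of $R$ on which $s$ is constant, because $M$ is constant on $R$. So $s$ extends to $V_{I\cup R}$, which forces $R\subseteq I$. Thus $s$ is pulled back along $\rho$, and factors through a finite sum of the modules $V_{\rho^{-1}(J_0)}$. Therefore $I$ is one of the intervals $\rho^{-1}(J_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For every interval $I$, choose morphisms $V_I\to M$ representing a basis of $\tp_IM$. Together they give
\[
 f\colon X_0=\bigoplus_IV_I^{\dim\tp_IM}\longrightarrow M,
\]
and every $\tp_If$ is bijective. The module $X_0$ is spfd by Lemma~\ref{lem:top}, and $f$ is a right interval-approximation by Lemma~\ref{lem:nakayama}. If $fg=f$, then every $\tp_Ig$ is the identity. By Lemma~\ref{lem:nakayama} again, $g$ is surjective. It is then invertible because $X_0$ is pfd. So $f$ is minimal.

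The kernel of $f$ is spfd, and we repeat the construction. If $M$ is finitely interval-presented, then $X_0$ is a finite sum by Lemma~\ref{lem:finitetop}, and the kernel is again finitely interval-presented.
\end{proof}

The theorem becomes false if ``spfd'' is replaced by ``pfd'', already in width two.

\begin{exm}\label{exm:gap}
Let $\calP$ consist of a chain $a_1<a_2<\cdots<\cdots<c_2<c_1$ and a point $x$ that lies above every $a_i$ and is incomparable with every $c_i$. Let $I_i$ be the convex hull of $\{a_i,c_i,x\}$. Let $M$ be obtained from $\bigoplus_iV_{I_i}$ by identifying the basis vectors $e_i$ of the summands at $x$. Then $\dim M(a_i)=\dim M(c_i)=i$ and $\dim M(x)=1$, so $M$ is pfd.

Let $X\to M$ be a right interval-approximation, and let $i\ge2$. Since $V_{I_i}\to M$ factors through $X$, there are a summand $V_J$ of $X$ with $I_i\preceq_xJ$ and a morphism $t\colon V_J\to M$ with $t(x)\ne0$. By Lemma~\ref{lem:hom}(2), we have $a_i\in J$ and $c_{i-1}\notin J$. Hence $t(a_i)$ is a nonzero multiple of $e_i$. This forces $c_i\in J$ and $a_{i-1}\notin J$, so $J=I_i$. Thus $X(x)$ is infinite-dimensional.
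\end{exm}

\section{Finiteness of the interval resolution global dimension}

We now determine when the length of interval resolutions is bounded. We exclude antichains, over which every module is interval-decomposable.

\begin{thm}\label{thm:dim}
Let $\calP$ be a poset that is not an antichain. Then
\[
 \bw(\calP)-2\le\intgldim\calP\le2\bw(\calP)-2,
\]
and the following are equivalent.
\begin{enumerate}
\item $\intgldim\calP<\infty$.
\item $\bw(\calP)<\infty$.
\item The numbers $\intgldim\calQ$, for the finite full subposets $\calQ$ of $\calP$, are bounded.
\end{enumerate}
When these conditions hold, the minimal interval resolution of every spfd module has length at most $2\bw(\calP)-2$.
\end{thm}

\subsection{The upper bound}

An spfd module is usually not pulled back from a finite poset. However, any finite part of the category $\calI$ is, and this turns out to be enough.

\begin{prp}\label{prp:length}
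Let $\calP$ be connected and of finite boundary width, and let $d\ge0$. Suppose that any finitely many intervals of $\calP$ are preimages of intervals under a finite contraction $\calP\to\calQ$ with $\intgldim\calQ\le d$. Then the minimal interval resolution of every spfd module has length at most $d$.
\end{prp}

\begin{proof}
For a module $N$, let $h_N=\Hom(-,N)|_\calI$, a right $\calI$-module.

We first show that $h_X$ is flat whenever $X$ is a product of interval modules. By the equational criterion for flatness \cite{OR}, we must show the following: for $g\colon Y'\to Y$ in $\calI$, every morphism $\Coker g\to X$ factors through an object of $\calI$. The module $\Coker g$ is pulled back along a finite contraction, and hence so is its pointwise dual over $\calP^{\mathrm{op}}$. Since $\bw(\calP^{\mathrm{op}})=\bw(\calP)$, this dual has a finite right interval-approximation by Theorem~\ref{thm:exist}. Dualizing, we obtain a morphism $\Coker g\to Y''$ with $Y''\in\calI$ through which all morphisms to interval modules factor. Then all morphisms to $X$ factor through it as well, as required.

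Next, $\calI$ is the directed union of the full subcategories obtained by pullback along the contractions in the hypothesis. Modules over each of these subcategories are modules over an algebra $\Lambda_\calQ$ of global dimension at most $d+2$, by Theorem~\ref{thm:finite}(1). The bar complex computing $\Tor^\calI$ is the directed union of the bar complexes of the subcategories. Hence $\Tor_i^\calI=0$ for $i>d+2$.

Every module embeds in a product of interval modules, since $\Hom(N,V_{\dn p})$ is the dual of $N(p)$. So an spfd module $M$ fits into an exact sequence $0\to M\to E^0\to E^1$ with $E^0$ and $E^1$ such products. Then $h_M$ is the kernel of a morphism of flat $\calI$-modules, and has flat dimension at most $d$.

Finally, let $X_\bullet\to M$ be the minimal interval resolution. Each $X_i$ is pfd, so it is the product of its interval summands. Thus $h_{X_\bullet}$ is a flat resolution of $h_M$. Let $L_I$ be the simple left $\calI$-module at $V_I$, so that $h_N\otimes_\calI L_I=\tp_IN$. By construction, $\tp_I$ turns each approximation in the resolution into an isomorphism, and hence turns each differential into zero. Therefore
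\[
 \tp_IX_i\cong\Tor_i^\calI(h_M,L_I).
\]
For $i>d$ this vanishes for every $I$, and so $X_i=0$.
\end{proof}

\subsection{The lower bound}

We use the following two standard tests.

\begin{lem}\label{lem:test}
Let $M$ be a module over any poset.
\begin{enumerate}
\item If $M$ has an interval resolution of length $d\ge1$ in which $X_d\to X_{d-1}$ is not a split monomorphism, then $\intdim M=d$.
\item Let $\Phi$ be a functor from modules to chain complexes. Suppose that $\Phi$ preserves the short exact sequences given by right interval-approximations, and that $H_i\Phi(X)=0$ for $i>0$ and $X$ interval-decomposable. Then $H_i\Phi(M)=0$ for $i>\intdim M$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a shorter resolution would give $H^d\Hom(X_\bullet,X_d)=0$, and hence a splitting. Part (2) follows by dimension shifting.
\end{proof}

Our test complexes are of Koszul type; related complexes over finite posets appear in \cite{CGRST,Asa,Aoki}. Let $A$ be a finite set, and let $E_{A'}$, for $A'\subseteq A$, be subspaces or submodules that decrease as $A'$ increases. Their \emph{cube complex} has $\bigoplus_{|A'|=i}E_{A'}$ in degree $i$, with the alternating sums of the inclusions as differentials. The acyclicity of a simplex gives two computations.
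\begin{itemize}
\item[(a)] If $E_{A'}=\kk$ for the subsets $A'$ of some $A_0\subseteq A$, and $E_{A'}=0$ otherwise, there is no homology in positive degrees. If $A_0\ne\emptyset$, there is none at all.
\item[(b)] If $A\ne\emptyset$, $E_{A'}=\kk$ for $A'\ne A$, and $E_A=0$, then the homology is $\kk$ in degree $|A|-1$.
\end{itemize}

\begin{prp}\label{prp:lower}
If $3\le r\le\bw(\calP)$ is an integer, then some module $M$ of bounded pointwise dimension has $\intdim M\ge r-2$.
\end{prp}

\begin{proof}
Choose an interval $I$ and an antichain $A$ of size $r$ in $\up I\setminus I$ or in $\dn I\setminus I$. After shrinking $I$, we may assume that it is the convex hull of a finite connected set. Let $J$ be the convex hull of $I\cup A$. The elements of $A$ are maximal in $J$ in the first case, and minimal in the second. Every element of $J$ is comparable to an element of $I$, so $J\setminus A'$ is an interval for each $A'\subseteq A$.

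Suppose that $A\subseteq\up I\setminus I$. Let $\Phi(N)$ be the cube complex of the subspaces $\Hom(V_{J\setminus A'},N)$ of $\Hom(V_J,N)$. For an interval $L$, Lemma~\ref{lem:hom}(2) shows that $\Phi(V_L)$ is a product of complexes of the form (a), one for each admissible component. Since $V_J$ is finitely generated, $\Phi$ commutes with direct sums. Thus Lemma~\ref{lem:test}(2) applies to $\Phi$.

Let $E\subseteq\kk^A$ be the space of vectors with coordinate sum zero. Let $M$ be the quotient of $V_J\otimes E$ obtained by projecting $E$ to its $a$-th coordinate at each $a\in A$. Then $\Hom(V_{J\setminus A'},M)=E\cap\kk^{A\setminus A'}$. For $A'\ne A$ we have exact sequences
\[
 0\to E\cap\kk^{A\setminus A'}\to\kk^{A\setminus A'}\to\kk\to0,
\]
and for $A'=A$ we take all three terms to be zero. The middle cube complex is acyclic by (a), and the last is of the form (b). Hence $H_{r-2}\Phi(M)\ne0$.

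Suppose that $A\subseteq\dn I\setminus I$. Let $Y_\bullet$ be the cube complex of the submodules $V_{J\setminus A'}$ of $V_J$. By Lemma~\ref{lem:hom}(2) and (a), the complex $\Hom(V_L,Y_\bullet)$ has no homology in positive degrees, for any interval $L$. Hence
\[
 0\to Y_r\to\dots\to Y_2\to M\to0,\qquad M:=\operatorname{Ker}(Y_1\to Y_0),
\]
is an interval resolution of length $r-2$. The map $Y_r\to Y_{r-1}$ does not split, by Lemma~\ref{lem:hom}(3). Now apply Lemma~\ref{lem:test}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The lower bound is Proposition~\ref{prp:lower}. For the upper bound, we may assume that $\calP$ is connected and that $b=\bw(\calP)$ is finite and positive. Let $\pi\colon\calP\to\calQ$ be a finite contraction with $|\calQ|\ge2$, and take $S$ and $C$ as in Theorem~\ref{thm:finite}(2). Put $I=\pi^{-1}(S)$. Cover relations lift to $\calP$, so each maximal element of $C\setminus S$ has a preimage in $\up I\setminus I$. These preimages form an antichain, and hence $|\operatorname{Max}(C\setminus S)|\le b$. Dually, $|\operatorname{Min}(S\setminus C)|\le b$. Therefore $\intgldim\calQ\le2b-2$, and Lemma~\ref{lem:contraction}(2) and Proposition~\ref{prp:length} give the upper bound.

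It follows that (1) and (2) are equivalent. For (3), it suffices to show that $\bw(\calP)$ is the supremum of $\bw(\calQ)$ over the finite full subposets $\calQ$. An interval of $\calQ$ is the intersection of $\calQ$ with its convex hull in $\calP$, which gives $\bw(\calQ)\le\bw(\calP)$. Conversely, a finite antichain above or below an interval lies above or below a finite connected subset of that interval. Taking $\calQ$ to be the union of this subset and the antichain gives the other inequality.
\end{proof}

\subsection{Continuous ladders and signed barcodes}

For products with a totally ordered set, we obtain the exact dimension. The following lemma is a variant of the preservation results of \cite{BDHS,AT}, in which the fibers need not have least elements.

\begin{lem}\label{lem:pullback}
Let $T$ be totally ordered, let $\varphi\colon T\to[\ell]$ be a monotone surjection, and let $\calQ$ be any poset. Put $\pi=\varphi\times\mathrm{id}_\calQ$. Then $\pi^*$ is exact and fully faithful, and preserves interval modules and interval resolutions.
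\end{lem}

\begin{proof}
The fibers of $\pi$ are chains and every relation lifts, so the first three assertions follow as in Lemma~\ref{lem:contraction}(1). By Lemma~\ref{lem:hom}(1), it remains to show that each monomorphism $s\colon V_I\to\pi^*N$ factors through the pullback of a morphism $V_J\to N$.

Put $J=\pi(I)$. Since $s$ is constant on the intersection of $I$ with each fiber, it defines nonzero vectors $\bar s(y)$ for $y\in J$. Let $(t,q)\in I$ and $y=\pi(t,q)\le y'=(j,q')$. If $y'\notin J$, choose $t'\ge t$ in $\varphi^{-1}(j)$. Then $(t',q')\notin I$, so $\bar s(y)$ maps to zero at $y'$. If $y'=\pi(t',q')$ with $(t',q')\in I$, then $s(t',q')$ has nonzero image at $(\max\{t,t'\},q')$. So this point lies in $I$, and $\bar s(y)$ maps to $\bar s(y')$.

It follows that $J$ is an interval and that $\bar s\colon V_J\to N$ is a monomorphism. The image of $\pi^*\bar s$ contains that of $s$.
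\end{proof}

\begin{cor}\label{cor:strip}
For an infinite totally ordered set $T$ and a finite connected poset $\calQ$,
\[
 \intgldim(T\times\calQ)=\max_{\ell}\ \intgldim([\ell]\times\calQ)\le2|\calQ|-2.
\]
In particular, every pfd module over $\bbR\times[m]$ or $\bbZ\times[m]$ has a minimal interval resolution, with pfd terms, of length at most $2m-2$. This length is attained.
\end{cor}

\begin{proof}
All these products have width at most $|\calQ|$. An upset of $T\times\calQ$ is given by finitely many upsets of $T$. So any finitely many intervals are preimages of intervals under a contraction of the form $\varphi\times\mathrm{id}_\calQ$, and Proposition~\ref{prp:length} gives one inequality. For the other, pull back a minimal resolution using Lemma~\ref{lem:pullback}, and apply Lemma~\ref{lem:test}(1). The value $2m-2$ comes from Theorem~\ref{thm:finite}(3).
\end{proof}

\begin{rmk}
The case $m=1$ is the decomposition theorem of \cite{CB} over $\bbR$. The finite contractions of an infinite zigzag are of type $A$, so Proposition~\ref{prp:length} with $d=0$ also recovers \cite{Bot}.

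A finitely presented module over $T\times\calQ$ is supported on some $\up t\times\calQ$. There it is pulled back along a map $\varphi\times\mathrm{id}_\calQ$ whose fibers have least elements, and such a pullback preserves finitely generated projectives. By Lemma~\ref{lem:pullback}, the module has an interval resolution with finitely presented terms, of length at most $2|\calQ|-2$. This answers \cite[Question~1]{BDHS}.
\end{rmk}

The signed interval multiplicities of \cite{AENY} now make sense over infinite posets.

\begin{cor}
Let $\bw(\calP)<\infty$, let $M$ be spfd, and let $d_I^{(i)}$ be the multiplicity of $V_I$ in degree $i$ of its minimal interval resolution. Then $\delta_M(I):=\sum_i(-1)^id_I^{(i)}$ is an integer, and each point lies in only finitely many intervals with $\delta_M(I)\ne0$. For all $p\le q$,
\[
 \rank M(p\le q)=\sum_{I\ni p,q}\delta_M(I).
\]
\end{cor}

\begin{proof}
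The finiteness statements follow from Theorems~\ref{thm:exist} and~\ref{thm:dim}. The rank equals $\dim M(p)-\dim\Hom(V_{\up p\setminus\up q},M)$, and both terms are additive along interval resolutions.
\end{proof}

\section{Interval resolutions of tame modules with several real parameters}

For $n\ge2$, the poset $\bbR^n$ has infinite boundary width, so there is no uniform bound on the length of interval resolutions; this was already shown in \cite{BBH2}. Each finitely presented module nevertheless has a finite interval resolution \cite{BDHS}. Question~2 of \cite{BDHS} asks for a larger category of tame modules with this property. Here \emph{tame} means the cokernel of a morphism between finite direct sums of modules $V_U$, with each $U$ an upset \cite{Mil}.

Call a module over $\bbR^n$ \emph{rectilinear} if it is the pullback of a finite-dimensional module along a product of monotone surjections $\bbR\to[\ell_i]$.

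\begin{prp}\label{prp:rect}
The rectilinear modules form an abelian category of tame modules that strictly contains the finitely presented modules. Each of them has an interval resolution of finite length by finite sums of rectilinear interval modules.
\end{prp}

\begin{proof}
Any two such products of surjections have a common refinement. Apply Lemma~\ref{lem:pullback}, one coordinate at a time, together with Theorem~\ref{thm:finite}(1). Pulling back a projective presentation shows that the modules are tame. The module $V_{(0,\infty)^n}$ is rectilinear but not finitely presented.
\end{proof}

The next theorem shows that no further upset that is bounded below can be admitted.

\begin{thm}\label{thm:curved}
Let $U\subseteq\bbR^n$ be an upset that is bounded below, and suppose that $V_U$ is not rectilinear. Then there are $a,c\in\bbR^n$ and a morphism $V_U\to V_{\up a}\oplus V_{\up c}$ whose cokernel $M$ satisfies $\intdim M=\infty$.
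\end{thm}

\begin{proof}
After a translation, $U\subseteq[0,\infty)^n$. Call a subset of $U$ \emph{separated} if the meet of any two distinct elements of it lies outside $U$.

We claim that there are arbitrarily large finite separated sets. Otherwise, let $\{t_1,\dots,t_r\}$ be one of the largest size. Each $U\cap\dn t_i$ is closed under meets, since otherwise $t_i$ could be replaced by two elements below it. Every $t\in U$ satisfies $t\wedge t_i\in U$ for some $i$. Hence $U$ is the union of the upsets $\up(U\cap\dn t_i)$, each of which is closed under meets. Such an upset of $\bbR^n$ is the product of its projections. So $V_U$ is rectilinear, a contradiction.

Apply the Erd\H{o}s--Szekeres theorem to each coordinate, and note that the coordinates can be divided into two groups in only finitely many ways. We obtain a division $\bbR^n=\bbR^{n'}\times\bbR^{n''}$ such that for every $r\ge2$ there is a separated set of points $t_i=(x_i,y_i)$ with
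\[
 x_1\le\dots\le x_r,\qquad y_1\ge\dots\ge y_r.
\]
Both $n'$ and $n''$ are positive, because a separated set is an antichain. Put $a=(-\mathbf1,\mathbf0)$ and $c=(\mathbf0,-\mathbf1)$. Let $u$ and $v$ be the generators of $V_{\up a}$ and $V_{\up c}$, and let $M$ be the cokernel of the morphism $1\mapsto u-v$. Thus $u=v$ on $U$. Outside $U$, the module $M$ consists of subspaces of $\kk u\oplus\kk v$ and inclusions.

Fix $r$ and the points $t_i$. Put $x_0=-\mathbf1$ and $y_{r+1}=-\mathbf1$, and set
\[
 g_i=(x_{i-1},y_{i+1})\quad(1\le i\le r),\qquad z=(x_r,y_1).
\]
Then $g_i\le z$, $z\in U$ and $M(z)\cong\kk$. For $A\subseteq[r]$, let $G_A$ be the upset generated by $z$ and the $g_i$ with $i\in A$. For a module $N$, let
\[
 E_A(N)=\{s(z)\mid s\in\Hom(V_{G_A},N)\}\cong\Hom(V_{G_A},N)/\Hom(V_{G_A\setminus\up z},N),
\]
and let $\Phi(N)$ be the cube complex of these subspaces of $N(z)$.

By the second description and the snake lemma, $\Phi$ preserves the short exact sequences given by right interval-approximations. It commutes with direct sums because $V_{G_A}$ is finitely generated. For an interval $L$, the space $E_A(V_L)$ is $\kk$ if $L$ contains $z$ and all $g_i$ with $i\in A$, and is zero otherwise. By computation (a), Lemma~\ref{lem:test}(2) applies to $\Phi$.

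It remains to compute $\Phi(M)$. Suppose that $j\in[r]\setminus A$. For $i\in A$, assign $u$ to $g_i$ if $i<j$ and $v$ to $g_i$ if $i>j$, and assign $u=v$ to $z$. If $i<j<i'$, any common upper bound of $g_i$ and $g_{i'}$ lies above $t_j$, where $u=v$. So the assignment extends to a morphism $V_{G_A}\to M$, and $E_A(M)=M(z)$.

Now let $s\colon V_{G_{[r]}}\to M$. Since $g_i\vee g_{i+1}=t_i\wedge t_{i+1}\notin U$, the vectors $s(g_1),\dots,s(g_r)$ are equal in $\kk u\oplus\kk v$. But $M(g_1)=\kk u$ and $M(g_r)=\kk v$, so they are all zero. Hence $E_{[r]}(M)=0$.

By computation (b), $H_{r-1}\Phi(M)\ne0$. Thus $\intdim M\ge r-1$ for every $r$.
\end{proof}

The proof uses the approximation property only for finitely presented interval modules. So the conclusion persists if approximations are tested only against the intervals in a chosen category of tame modules that contains the finitely presented ones. A related phenomenon on finite grids, in which a staircase produces a very large generalized persistence diagram, was found by Kim, Kim and Lee \cite{KKL}.

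\begin{exm}
Glue two triangles along an edge. Define a map $f$ to $\bbR^2$, affine on each triangle, by sending the common vertices to $(0,1)$ and $(1,0)$ and the other two vertices to $a=(-1,0)$ and $c=(0,-1)$. The sublevel set $\{f\le p\}$ meets the triangles in convex sets, which are nonempty exactly when $p\ge a$ and $p\ge c$, respectively. These two sets intersect exactly when $p$ lies in
\[
 U=\{(x,y)\mid x\ge0,\ y\ge0,\ x+y\ge1\}.
\]
Therefore $p\mapsto H_0(\{f\le p\};\kk)$ is the module constructed in Theorem~\ref{thm:curved}. It has no interval resolution of finite length.
\end{exm}

\section{Discussion}

The finiteness theorem of \cite{AENY} thus extends exactly to the posets of finite boundary width. Over these posets, minimal interval resolutions exist for all spfd modules. Over $\bbR^n$ with $n\ge2$, on the other hand, the finite resolutions of finitely presented modules depend on their boundaries being parallel to the axes. We close with three questions that remain open here.
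\begin{enumerate}
\item For a general poset, Theorem~\ref{thm:dim} determines $\intgldim\calP$ only up to a factor of about two. Can Aoki's formula be extended to give the exact value?
\item Example~\ref{exm:gap} shows that a pfd module over a poset of finite width may need terms that are not pfd. Does every such module still have an interval resolution of finite length?
\item Which individual semialgebraic modules over $\bbR^2$ have finite interval resolutions? Interval modules with curved boundaries certainly do. In Theorem~\ref{thm:curved}, the obstruction comes from two classes with incomparable births that merge along such a boundary.
\end{enumerate}

\end{document}
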